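\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CM}{\bar{\mathcal H}}
\newcommand{\eps}{\varepsilon}

\title{The Exact Gaussian Tail Constant and the Role of Dimension for Differential Equations Driven by Fractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the tail probability $\mathbb P(|X_1-x_0|>R)$ for a differential equation on $\R^N$ driven by a $d$-dimensional fractional Brownian motion. Boedihardjo, Geng and Wang proved a Gaussian lower estimate for periodic elliptic systems with $N=d=2$ and $H>1/2$, and suggested that it fails in higher dimensions.

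First, for every periodic elliptic system with $H>1/2$, we show that $R^{-2}\log\mathbb P(|X_1-x_0|>R)$ converges to $-1/(2\rho^2)$, where $\rho$ is the largest asymptotic speed under a constant unit control.

Secondly, we show that all such systems have a Gaussian lower tail if and only if $d=N\leqslant2$. When $d>N$ or $N\geqslant4$, a nonempty open set of them has the lightest possible tail, which is $(2H+1)$-Weibull. When $d=N=3$, counterexamples exist, but none is stable under uniformly small perturbations.

Finally, for $H\in(1/4,1/2)$ and $d\geqslant2$, we show that the Cass--Litterer--Lyons estimate is sharp on an open dense set of $C_b^\infty$ systems. This proves the genericity conjecture of Boedihardjo and Geng in the topological sense.
\end{abstract}

\tableofcontents

\section{Introduction and summary of main results}

Let $B$ be a fractional Brownian motion (fBM) in $\R^d$ with Hurst parameter $H>1/4$, and let $X$ be the Young or rough path solution of
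\begin{equation}\label{eq:SDE}
dX_t=V_0(X_t)\,dt+\sum_{i=1}^dV_i(X_t)\,dB^i_t,\qquad X_0=x_0\in\R^N,
\end{equation}
where all the vector fields belong to $C_b^\infty$. We regard $V=(V_1,\dots,V_d)$ as an $N\times d$ matrix and call it a \emph{system}. It is \emph{uniformly elliptic} if $VV^T\geqslant c\,\mathrm{id}$ for some $c>0$. Write
\[
p(x_0,R):=\mathbb P(|X_1-x_0|>R).
\]

\noindent\textit{Question. Which systems have a Gaussian tail, and what is the constant in the exponent?}

\subsection{Existing results in the literature}

\subsubsection*{Young's regime}

Let $H>1/2$. For uniformly elliptic systems and large $R$,
\begin{equation}\label{eq:known}
e^{-CR^{2H+1}}\leqslant p(x_0,R)\leqslant e^{-cR^2}.
\end{equation}
The upper estimate goes back to Baudoin, Ouyang and Tindel \cite{BOT}. The lower one is due to Boedihardjo, Geng and Wang \cite[Theorem A]{BGW}, whose paper is our starting point. They attain it with two examples: a periodic one with $(N,d)=(1,2)$ and a radial one with $N=d=2$. They also give a sufficient condition for a Gaussian lower tail, and prove the following \cite[Theorem D]{BGW}: if $N=d=2$, $V_0=0$ and $V$ is elliptic and $\Z^2$-periodic, then $p(x_0,R)\geqslant e^{-CR^2}$ for large $R$. They consider it plausible that this theorem is false from dimension three on.

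\subsubsection*{Rough regime}

Let $H\in(1/4,1/2)$. The estimate of Cass, Litterer and Lyons \cite{CLL}, with its endpoint exponent (see \cite{BNOT,FGGR}), states that every $C_b^\infty$ system satisfies
\begin{equation}\label{eq:CLL}
p(x_0,R)\leqslant e^{-cR^{2H+1}}
\end{equation}
for large $R$. Boedihardjo and Geng \cite{BG} showed that the exponent cannot be raised, and conjectured that non-Gaussian tails are generic for elliptic noncommutative systems. The matching lower estimate is proved in \cite[Theorem E]{BGW} under a uniform bracket condition (NC). Whether (NC) is generic is left open there.

\subsection{Main results}

\subsubsection*{The exact Gaussian constant}

For $u\in S^{d-1}$, let $\phi^u_t$ be the flow of the vector field $Vu$. The function
\[
\ell(T):=\sup\{|\phi_T^u(x)-x|:x\in\R^N,\ u\in S^{d-1}\}
\]
is subadditive and at most $\|V\|_\infty T$. We may therefore define the \emph{speed} of $V$ by
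\[
\rho=\rho(V):=\lim_{T\to\infty}\ell(T)/T=\inf_{T>0}\ell(T)/T.
\]

\begin{thmA}
Let $H\in(1/2,1)$ and let $V$ be uniformly elliptic. Then
\[
\lim_{R\to\infty}\frac1{R^2}\log\sup_{x_0}p(x_0,R)=-\frac1{2\rho^2},
\]
where the right side is $-\infty$ if $\rho=0$. If $V$ is also periodic, the same limit holds for each fixed $x_0$, without the supremum.
\end{thmA}

Thus a periodic elliptic system has a Gaussian lower tail if and only if $\rho>0$. The constant depends neither on $H$ nor on the drift.

\subsubsection*{The role of dimension}

For $d\geqslant N$, let $\mathcal P_{N,d}$ be the set of smooth, $\Z^N$-periodic, elliptic systems, with the topology of uniform convergence.

\begin{thmB}
Let $H\in(1/2,1)$, and let $V_0\in C_b^\infty$ and $x_0$ be arbitrary.
\begin{enumerate}
\item[(i)] If $d=N\leqslant2$, then $\rho>0$ on all of $\mathcal P_{N,d}$.
\item[(ii)] If $d=N=3$, some $V\in\mathcal P_{3,3}$ has $\rho=0$, so that $R^{-2}\log p(x_0,R)\to-\infty$. However, the systems with $\rho>0$ are dense in $\mathcal P_{3,3}$.
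\item[(iii)] If $d>N$ or $N\geqslant4$, then $\mathcal P_{N,d}$ has a nonempty open subset on which
\[
-\log p(x_0,R)\asymp R^{2H+1}\qquad(R\to\infty).
\]
\end{enumerate}
\end{thmB}

Part (i) is in substance \cite[Theorem D]{BGW}. Parts (ii) and (iii) show that this theorem fails for every other pair $(N,d)$. The exponent in (iii) is the largest allowed by \eqref{eq:known}. We do not know the fastest possible decay when $d=N=3$.

\subsubsection*{Genericity in the rough regime}

Give $C_b^\infty(\R^N;\R^{N\times d})$ the topology of uniform convergence of each derivative on $\R^N$.

\begin{thmC}
Let $N\geqslant1$ and $d\geqslant2$. There is an open dense set of $V\in C_b^\infty(\R^N;\R^{N\times d})$ for which $-\log p(x_0,R)\asymp R^{2H+1}$ as $R\to\infty$, for all $H\in(1/4,1/2)$, $V_0\in C_b^\infty$ and $x_0\in\R^N$.
\end{thmC}

Uniform ellipticity is an open condition, so the conclusion is also generic among uniformly elliptic systems. The new point in Theorem C is the density of (NC).

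\subsection{The main dynamical mechanism}

Let $H>1/2$. Up to a total error of order $n=\Lambda^{2/(2H+1)}$, a control of Cameron--Martin norm $\Lambda$ consists of $n$ straight pieces. It therefore moves the solution by at most about $\rho\Lambda+O(n)$. This develops the turn-counting argument of \cite[Section 4.2]{BGW}, from which we also take the combination of a fractional Sobolev norm with Borell's inequality.

To make the tail light, one has to stop the orbits of all the fields $Vu$ at once. For a single nonvanishing field the classical tool is Wilson's plug \cite{Wil}. Kuperberg and Reed \cite{KR} obtained a flow on $\R^3$ with no rest points and uniformly bounded orbits, and plugs with parameters appear in \cite{PPP}. Our additional constraint is that the family must be \emph{linear} in $u$. In dimension three we build a plug which respects this constraint. In higher dimensions we build transverse hypersurfaces by surgery. The difference between the two cases parallels the results of Asimov \cite{Asi} and Morgan \cite{Mor} on nonsingular Morse--Smale flows.

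\subsection{Organisation of the paper}

Section \ref{sec:pre} collects the analytic tools. Theorem A is proved in Section \ref{sec:exact}, Theorem B in Sections \ref{sec:conf} and \ref{sec:3D}, and Theorem C in Section \ref{sec:rough}.

\section{Fractional Brownian motion and its Cameron--Martin space}\label{sec:pre}

Until Section \ref{sec:rough} we assume $H\in(1/2,1)$. Let $\mu$ be the law of $B$ on $[0,1]$. Its Cameron--Martin space $\CM$ consists of the paths $h_t=\mathbb E[B_tZ]$ with $Z$ in the first chaos, and $\|h\|_{\CM}=\|Z\|_{L^2}$. By \cite{DU}, $\CM$ is the image of $L^2$ under fractional integration of order $H+1/2$. Hence its elements are absolutely continuous, and it contains the piecewise linear paths starting at $0$. By \cite[Lemma 2.6]{BGW},
\begin{equation}\label{eq:norm}
\|h\|_{\CM}^2\asymp\int_0^1|\dot h_t|^2dt+\int_0^1\!\!\int_0^1\frac{|\dot h_t-\dot h_s|^2}{|t-s|^{2H}}\,ds\,dt .
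\end{equation}
We write $|h|_J=\int_J|\dot h_t|\,dt$ for the length of $h$ on an interval $J$.

\begin{lem}\label{lem:CM}
Let $h\in\CM$ and $n\geqslant1$. For $0\leqslant j<n$, let $b_j$ be the increment of $h$ over $I_j=[j/n,(j+1)/n]$. Then, with $C$ independent of $h$ and $n$:
\begin{enumerate}
\item[(i)] $|h|_{[0,1]}\leqslant\|h\|_{\CM}$;
\item[(ii)] $\sum_j\int_{I_j}|\dot h_t-nb_j|\,dt\leqslant Cn^{1/2-H}\|h\|_{\CM}$;
\item[(iii)] if $h$ is affine on each $I_j$, then $\|h\|_{\CM}^2\leqslant Cn^{2H}\sum_j|b_j|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take a partition $(t_j)$ and unit vectors $f_j$. The increments of $B^1$ are positively correlated, so $\sum_jf_j\cdot(B_{t_{j+1}}-B_{t_j})$ has variance at most $\mathbb E[(B^1_1)^2]=1$. Hence $\sum_jf_j\cdot(h_{t_{j+1}}-h_{t_j})\leqslant\|h\|_{\CM}$.

(ii) The $j$th term is at most
\[
n\iint_{I_j^2}|\dot h_t-\dot h_s|\,ds\,dt\leqslant n^{-H}\Big(\iint_{I_j^2}\frac{|\dot h_t-\dot h_s|^2}{|t-s|^{2H}}\,ds\,dt\Big)^{1/2}.
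\]
Sum over $j$ using Cauchy--Schwarz and \eqref{eq:norm}.

(iii) The first integral in \eqref{eq:norm} equals $n\sum_j|b_j|^2$. Since $1<2H<2$, the second is at most
\[
4n^2\sum_j|b_j|^2\int_{I_j}\int_{\R\setminus I_j}|t-s|^{-2H}ds\,dt=Cn^{2H}\sum_j|b_j|^2.\qedhere
\]
\end{proof}

Fix $\alpha$ with $\max(1/2,2H-1)<\alpha<H$, and fix a closed ball $G$ in the $\alpha$-H\"older norm with $\mu(G)\geqslant1/2$. Let $X^w$ denote the solution of \eqref{eq:SDE} driven by a path $w$.

\begin{lem}\label{lem:Young}
For each $T>0$ there is a constant $C_T$, independent of $x_0$, with the following property. Let $w\in G$ and $J=[s,t]\subseteq[0,1]$, and let $h,g$ be absolutely continuous with $|g|_J\leqslant T$. If $dY=V(Y)\,dg$ on $J$ and $Y_s=X_s^{w+h}$, then
\[
|X_t^{w+h}-Y_t|\leqslant C_T\big(|h-g|_J+|J|^\alpha\big).
\]
\end{lem}

\begin{proof}
Treat time as an extra driving coordinate. The $1/\alpha$-variation distance on $J$ between the drivers $(\mathrm{id},w+h)$ and $(0,g)$ is at most $C(|h-g|_J+|J|^\alpha)$. For $C_b^\infty$ fields, the solution map is Lipschitz on bounded sets of drivers, uniformly in the starting point \cite[Theorem 10.38]{FV}. This settles the case $|h-g|_J\leqslant1$. Otherwise, cut $J$ into at most $|h-g|_J+T+1$ intervals on which $h$ has length at most $1$. On each of them $X^{w+h}$ moves a bounded distance, while $|Y_t-Y_s|\leqslant\|V\|_\infty T$.
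\end{proof}

\begin{lem}\label{lem:Gauss}
Let $E$ be a Borel set of paths and let $\Lambda>0$.
\begin{enumerate}
\item[(i)] If $w+h\notin E$ whenever $w\in G$ and $\|h\|_{\CM}\leqslant\Lambda$, then $\mu(E)\leqslant e^{-\Lambda^2/2}$.
\item[(ii)] Let $\mathcal K\subset\CM$ be a finite set of paths of norm at most $\Lambda$. If each $w\in G$ admits $h\in\mathcal K$ with $w+h\in E$, then
\[
\sqrt{-2\log\mu(E)}\leqslant\Lambda+\sqrt{2\log(2|\mathcal K|)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is Borell's inequality \cite[Theorem 4.3]{Led}. In (ii), some $h\in\mathcal K$ satisfies $\mathbb P(B+h\in E)\geqslant1/(2|\mathcal K|)$. For $q>1$, the Cameron--Martin formula and H\"older's inequality give
\[
\mathbb P(B+h\in E)\leqslant\mu(E)^{1/q}e^{\Lambda^2/(2q-2)}.
\]
Thus $-2\log\mu(E)\leqslant2q\log(2|\mathcal K|)+q\Lambda^2/(q-1)$. Now optimise in $q$.
\end{proof}

\section{The exact Gaussian constant in Young's regime}\label{sec:exact}

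Along with Theorem A, we prove a criterion for the Weibull tail.

\begin{defn}
An \emph{$\eps$-orbit} of a vector field $W$ is an absolutely continuous path with $|\dot x-W(x)|\leqslant\eps$ almost everywhere. A system $V$ is \emph{confining} if there are $\eps,D>0$ such that, for all $u\in S^{d-1}$, all $\eps$-orbits of $Vu$ have diameter at most $D$.
\end{defn}

Confinement is open in the uniform topology. Indeed, if $\|V'-V\|_\infty\leqslant\eps/2$, then $(\eps/2)$-orbits of $V'u$ are $\eps$-orbits of $Vu$.

\begin{thm}\label{thm:tails}
\textup{(i)} Every system satisfies
\[
\limsup_{R\to\infty}R^{-2}\log\sup_{x_0}p(x_0,R)\leqslant-1/(2\rho^2).
\]
\textup{(ii)} If $V$ is confining, then $p(x_0,R)\leqslant e^{-cR^{2H+1}}$ for some $c>0$ and all large $R$.

\noindent\textup{(iii)} If $V$ is uniformly elliptic, then
\[
\liminf_{R\to\infty}R^{-2}\log\sup_{x_0}p(x_0,R)\geqslant-1/(2\rho^2).
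\]
If $V$ is also periodic, this holds for each fixed $x_0$.
\end{thm}

Parts (i) and (iii) together are Theorem A.

\subsection{A perturbative displacement estimate}

\begin{prop}\label{prop:disp}
Suppose that $\lambda>\rho$, or that $V$ is confining and $\lambda=0$. There is $C$ such that
\[
|X_1^{w+h}-x_0|\leqslant\lambda\Lambda+C\Lambda^{2/(2H+1)}
\]
for all $x_0\in\R^N$, $w\in G$, $\Lambda\geqslant1$ and $\|h\|_{\CM}\leqslant\Lambda$.
\end{prop}

\begin{proof}
We first find $T,C>0$ such that, for any $u\in S^{d-1}$ and any points $z_0,\dots,z_m$,
\begin{equation}\label{eq:chain}
|z_m-z_0|\leqslant\lambda Tm+C\Big(1+\sum_{i=1}^m|\xi_i|\Big),\qquad\xi_i:=z_i-\phi^u_T(z_{i-1}).
\end{equation}
If $\lambda>\rho$, it is enough to choose $T$ with $\ell(T)\leqslant\lambda T$. In the confining case take $T=1$. The path $\phi_t^u(z_{i-1})+t\xi_i$, $t\in[0,1]$, joins $z_{i-1}$ to $z_i$. It is an $\eps$-orbit if $|\xi_i|\leqslant\eps':=\eps/(1+\|DV\|_\infty)$. At most $\sum_i|\xi_i|/\eps'$ steps violate this condition, and each has size at most $\|V\|_\infty+|\xi_i|$. Each run of the remaining steps has diameter at most $D$. This gives \eqref{eq:chain}.

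Take $n=\lceil\Lambda^{2/(2H+1)}\rceil$, and let $I_j,b_j$ be as in Lemma \ref{lem:CM}. Let $g$ be the piecewise linear interpolation of $h$ on these intervals. Cut $I_j$ into $\lfloor|b_j|/T\rfloor$ intervals on which $g$ has length $T$, followed by one on which it has length less than $T$. Apply Lemma \ref{lem:Young} on each of these intervals $J$, and apply \eqref{eq:chain} with $u=b_j/|b_j|$ to the full ones, if there are any. The displacement of $X^{w+h}$ over $I_j$ is then at most
\[
\lambda|b_j|+C\Big(1+|h-g|_{I_j}+\sum_{J\subseteq I_j}|J|^\alpha\Big).
\]
By Lemma \ref{lem:CM}(i), $\sum_j|b_j|\leqslant\Lambda$. So there are at most $n+\Lambda/T\leqslant C\Lambda$ intervals $J$, and $\sum_J|J|^\alpha\leqslant C\Lambda^{1-\alpha}$. Lemma \ref{lem:CM}(ii) now yields
\[
|X_1^{w+h}-x_0|\leqslant\lambda\Lambda+C\big(n+n^{1/2-H}\Lambda+\Lambda^{1-\alpha}\big).
\]
Each term in the bracket is $O(\Lambda^{2/(2H+1)})$.
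\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tails}(i) and (ii)]
By Proposition \ref{prop:disp} and Lemma \ref{lem:Gauss}(i),
\[
p\big(x_0,\lambda\Lambda+C\Lambda^{2/(2H+1)}\big)\leqslant e^{-\Lambda^2/2}.
\]
For (i), let $\Lambda\to\infty$ and then $\lambda\downarrow\rho$. For (ii), take $\lambda=0$.
\end{proof}

\subsection{Completing the proof: following a fast orbit}

The fastest orbit may be unstable. We stabilise it by a feedback of negligible cost.

\begin{proof}[Proof of Theorem \ref{thm:tails}(iii)]
We may assume $\rho>0$. For large $\Lambda$, choose $u$ and $x_*$ with $|\phi^u_\Lambda(x_*)-x_*|\geqslant\rho\Lambda-1$. For the first assertion take $x_0=x_*$. For the second, translate $x_*$ by a period. In both cases $|x_0-x_*|$ is bounded independently of $\Lambda$. Put
\[
\psi(t)=\mathbb E[B^1_tB^1_1],\qquad g_t=\Lambda\psi(t)u,\qquad\gamma_t=\phi^u_{\Lambda\psi(t)}(x_*).
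\]
Then $\|g\|_{\CM}=\Lambda$, $d\gamma=V(\gamma)\,dg$, $\psi(1)=1$ and $0\leqslant\dot\psi\leqslant2$. Let $\delta\in(0,1)$ be a constant chosen below, and set $n=\lceil\Lambda/\delta^2\rceil$ and $t_j=j/n$. Thus $|g|_{I_j}\leqslant2\delta^2$. Let $A=V^T(VV^T)^{-1}$, a bounded right inverse of $V$.

Fix $w\in G$. We construct a piecewise linear path $k$ one interval at a time, and write $X=X^{w+g+k}$. Suppose $k$ is defined up to $t_j$. Let $z_j=X_{t_j}-\gamma_{t_j}$ and $m_j=\min(|z_j|,\delta)$. Let $\hat z_j$ be the vector of length $m_j$ in the direction of $z_j$, and put $b_j=-A(X_{t_j})\hat z_j$. The increment of $k$ over $I_j$ is defined to be a point of $n^{-1}\Z^d$ nearest to $b_j$. Its length is at most $2|b_j|\leqslant Cm_j$.

On $I_j$, let $dY=V(Y)(dg+nb_j\,dt)$ with $Y_{t_j}=X_{t_j}$. With constants independent of $\delta$, we have $|Y-X_{t_j}|\leqslant C\delta$. Gronwall's lemma gives $|Y-\gamma|\leqslant C|z_j|$, so
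\[
|V(Y)-V(\gamma)|\leqslant C\min(|z_j|,1)\leqslant Cm_j/\delta.
\]
Consequently,
\begin{align*}
Y_{t_{j+1}}-\gamma_{t_{j+1}}&=z_j+\int_{I_j}\big(V(Y)-V(\gamma)\big)dg+n\int_{I_j}V(Y)b_j\,dt\\
&=z_j-\hat z_j+O(\delta m_j).
\end{align*}
Fix $\delta$ so small that the error is at most $m_j/2$. By Lemma \ref{lem:Young}, $|X_{t_{j+1}}-Y_{t_{j+1}}|\leqslant Cn^{-\alpha}$. Hence $|z_{j+1}|\leqslant|z_j|-m_j/2+Cn^{-\alpha}$, and summation gives
\[
|z_n|+\tfrac12\sum_{j<n}m_j\leqslant Cn^{1-\alpha}.
\]
It follows that $|X_1-x_0|\geqslant\rho\Lambda-o(\Lambda)$. By Lemma \ref{lem:CM}(iii), and since $\alpha>2H-1$, we also have $\|k\|_{\CM}^2\leqslant Cn^{2H+1-\alpha}=o(\Lambda^2)$. Both estimates are uniform in $w\in G$.

As $w$ varies, $k$ takes at most $(Cn)^{dn}=e^{o(\Lambda^2)}$ values. Lemma \ref{lem:Gauss}(ii), applied to the paths $g+k$, gives
\[
-2\log p(x_0,\rho'\Lambda)\leqslant(1+o(1))\Lambda^2
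\]
for every $\rho'\in(0,\rho)$. Take $\Lambda=R/\rho'$, let $R\to\infty$, and then let $\rho'\uparrow\rho$.
\end{proof}

\section{Periodic examples with $(2H+1)$-Weibull tail}\label{sec:conf}

\begin{thm}\label{thm:conf}
If $d>N$, or if $d=N\geqslant4$, then $\mathcal P_{N,d}$ contains a confining system.
\end{thm}

Theorem B(iii) follows from this, the openness of confinement, Theorem \ref{thm:tails}(ii) and the lower estimate in \eqref{eq:known}. Linear changes of variables preserve ellipticity, confinement and the property $\rho=0$. Here and in Section \ref{sec:3D} we may therefore use any lattice of periods.

\subsection{A simple construction when $d>N$}

We use induction on $N$, with $d-N$ fixed. For $u\in\R^d$ and $y\in\R$, put
\begin{equation}\label{eq:ga}
\begin{aligned}
g_u(y)&=u_1\cos y+u_2\sin y+\sum_{k=3}^du_k\cos\big((k-1)y\big),\\
a_u(y)&=-u_1\sin y+u_2\cos y,
\end{aligned}
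\end{equation}
and $u'(y)=(a_u(y),u_3,\dots,u_d)$. The linear map $u\mapsto(g_u(y),u'(y))$ has determinant one. Let $V'\in\mathcal P_{N-1,d-1}$ be confining, and define
\[
V(y,x')u=\big(g_u(y),\,V'(x')u'(y)\big),\qquad(y,x')\in\R\times\R^{N-1}.
\]
When $N=1$ the second component is absent, which starts the induction. The system $V$ is periodic and elliptic. We show that it is confining.

For $|u|=1$, $g_u$ is a nonzero trigonometric polynomial of mean zero and degree less than $d$. By compactness, the following hold uniformly in $u$ for small $\eps$. The function $g_u$ takes values above $2\eps$ and below $-2\eps$. The set $E=\{|g_u|\leqslant2\eps\}$ has a bounded number of components per period, and their lengths are $o(1)$ as $\eps\to0$.

Consider an $\eps$-orbit $(y,x')$. Outside $E$, $\dot y$ has the sign of $g_u(y)$ and $|\dot y|\geqslant\eps$. Hence $y$ stays in an interval of length $4\pi$, and it passes each point outside $E$ at most once. So it spends time at most $4\pi/\eps$ outside $E$, and it visits each component of $E$ during a single interval of time.

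During such a visit, $u'(y)$ is within $o(1)$ of a fixed vector $u'_0$. The norm of $u_0'$ is bounded above and below, because $g_u(y)$ is small. After a linear change of time, $x'$ is an $o(1)$-orbit of $V'u_0'/|u_0'|$. For small $\eps$ it therefore moves a bounded distance during the visit. There are boundedly many visits, so $V$ is confining.

\subsection{Square systems in dimension four and higher}

Let $d=N\geqslant4$. Given a rectangular lattice $\Gamma$, put
\[
M=\R^N/\Gamma,\qquad M_i=\R^N/(\Gamma\cap e_i^\perp)\cong\mathbb T^{N-1}\times\R.
\]
A \emph{wall in direction $i$} is the smooth boundary $\Sigma$ of a closed domain $\Omega\subset M_i$ such that $\{x^i\leqslant-C\}\subset\Omega\subset\{x^i\leqslant C\}$ for some $C$. Let $\nu$ be the outward unit normal. The wall \emph{stops} a vector field $W$ if $W\cdot\nu<0$ on $\Sigma$.

The next lemma inserts a new wall without destroying the old ones.

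\begin{lem}\label{lem:wall}
Let $V:M\to GL_N(\R)$ be smooth, $u\in S^{N-1}$ and $\sigma>0$. Let $S\subset M$ be a finite union of smooth closed hypersurfaces, and let $\hat S$ be its preimage in $M_i$. There are a smooth map $V':M_i\to GL_N(\R)$ and a wall in direction $i$ which stops $V'u$, such that $V'=V$ outside a compact set and $|V'-V|\leqslant\sigma$ on $\hat S$.
\end{lem}

\begin{proof}
Any smooth homotopy $W_\tau$ of $W=Vu$ through nonvanishing fields lifts to invertible matrices. Indeed, the solution of the linear equation
\[
\partial_\tau V_\tau=|W_\tau|^{-2}(\partial_\tau W_\tau)W_\tau^TV_\tau
\]
starting from $V$ is invertible and satisfies $V_\tau u=W_\tau$. It is stationary where $W_\tau$ is, and a small linear homotopy has a small lift. It thus suffices to deform $W$ on a compact set, using small perturbations and homotopies supported off $\hat S$. We keep the name $W$ throughout.

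\smallskip\noindent(i) \emph{After a small perturbation on $M$, no forward orbit of $W$ lies in $S$.}
Let $\{q=0\}$ be a local equation of one of the hypersurfaces. Where $W\neq0$, the conditions $q=Wq=\dots=W^Nq=0$ define a submanifold of codimension $N+1$ in the jet bundle. This is because $W^kq$ equals $dq(D^{k-1}W(W,\dots,W))$ plus terms containing only lower derivatives of $W$. By Thom's jet transversality theorem \cite[Chapter 3]{Hir}, a small perturbation avoids these submanifolds. Then no arc of an orbit lies in one hypersurface, and Baire's theorem gives the claim.

\smallskip\noindent(ii) \emph{There is a wall with $W\cdot\nu<0$ on $\Sigma\cap\hat S$.}
Let $\phi_t$ be the flow of $W$. For $x\in S$, choose $t_x>0$ with $\phi_{t_x}(x)\notin S$. Choose a smooth $\beta\geqslant0$ with $\beta(x)>0$ and $\phi_{t_x}(\operatorname{supp}\beta)\cap S=\emptyset$. The function $f_x=\int_0^{t_x}\beta\circ\phi_{-t}\,dt$ satisfies $Wf_x=\beta-\beta\circ\phi_{-t_x}$, which equals $\beta$ on $S$. So a finite sum $f$ of such functions has $Wf>0$ on $S$.

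For large $K$, the function $F=x^i-Kf$ on $M_i$ has $WF<0$ on $\hat S$. Take $\Omega=\{F\leqslant c\}$, where $c$ is a regular value. We now cut off the perturbation made in (i) outside a compact neighbourhood of $\Sigma=\partial\Omega$.

\smallskip\noindent(iii) \emph{We can also arrange that $W/|W|\neq\nu$ everywhere on $\Sigma$.}
After a small perturbation, the maps $W/|W|$ and $\nu$ from $\Sigma$ to $S^{N-1}$ have transverse graphs. They then coincide at finitely many points. Each has intersection number $\pm1$, and none lies in $\hat S$. We use two classical theorems of Hopf (see \cite[\S6]{Mil} and \cite[Part III]{Ste}).
\begin{enumerate}
\item[(a)] The Gauss map of a compact smooth domain $E\subset\R^N$ has degree equal to the Euler characteristic $\chi(E)$.
\item[(b)] Take two maps to $S^{N-1}$ from a compact, connected, oriented $(N-1)$-manifold. If they differ at every boundary point and their graphs have intersection number zero, then the first can be deformed, relative to the boundary, so as to differ from the second everywhere.
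\end{enumerate}
On a ball, $W/|W|$ is homotopic to a constant. So by (a), if $E$ lies in a ball, the intersection number of $W/|W|$ with the normal of $\partial E$ is $\chi(E)$, up to a sign depending only on $N$.

Let $x$ be a coincidence point. Take a small ball $U$ around $x$ which avoids $\hat S$ and the other coincidence points, and a closed disc $\Delta\subset\Sigma\cap U$ around $x$. Take a smoothly embedded closed ball $E\subset\Omega\cap U$ whose boundary agrees with $\Sigma$ near $\Delta$. Inside $U$, attach an unknotted handle of index $k\in\{1,2\}$ to $\Omega$ along the interior of $\Delta$. This replaces $\Delta$ by
\[
\Delta'\cong\Delta\,\#\,(S^k\times S^{N-1-k}),
\]
which is connected because $N\geqslant4$. It also adds $(-1)^k$ to $\chi(E)$ and leaves $\partial E\setminus\Delta$ unchanged. For one of the two values of $k$, the intersection number on $\Delta'$ is therefore zero. By (b), a homotopy of $W$ removes all coincidences on $\Delta'$. Extend it to a homotopy supported in a thin neighbourhood of $\Delta'$ in $U$. Do this for each $x$, using disjoint balls.

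\smallskip\noindent(iv) On $\Sigma$, the segment from $W$ to $-\nu$ now avoids zero. The compact set $\{W\cdot\nu\geqslant0\}\subset\Sigma$ is disjoint from $\hat S$. Choose a smooth $\theta:\Sigma\to[0,1]$ equal to $1$ on this set and to $0$ near $\hat S$. Deform $W$ linearly to $(1-\theta)W-\theta\nu$, and extend this homotopy to a thin neighbourhood of $\Sigma$, with support off $\hat S$. The wall stops the resulting field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conf} for $d=N\geqslant4$]
Start from $V=\mathrm{id}$ and $\Gamma=\Z^N$. Suppose that we have a periodic $V$ and finitely many walls in the directions $j<i$, each projecting injectively to $M$. Suppose also that for every $j<i$, each $Vu$ with $|u|=1$ is stopped by a wall in direction $j$. By compactness of $S^{N-1}$, there is $\sigma>0$ such that this wall can always be chosen with $Vu\cdot\nu\leqslant-2\sigma$. Let $S$ be the union of the projected walls.

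Apply Lemma \ref{lem:wall} to each $u$, obtaining a system $V^u$ and a wall $\Sigma^u$ in direction $i$. This wall stops $V^u\tilde u$ for all $\tilde u$ in a neighbourhood of $u$. Finitely many of these neighbourhoods cover the sphere.

Each of the corresponding modifications, together with its wall, lies in a slab of bounded width in $x^i$. Translate these slabs by multiples of the $i$th period until they are disjoint. Make all the modifications, and repeat the configuration with a larger $i$th period, a multiple of the old one. The new system differs from $V$ by at most $\sigma$ on the old walls, so these still stop the same directions $u$. This completes the inductive step.

After $N$ steps, each $Vu$ is stopped in each direction $i$, with a uniform margin. Let $\eps$ be smaller than this margin. An $\eps$-orbit of $Vu$ cannot leave any periodic translate of the corresponding domain $\Omega$. Hence $x^i$ can increase only by a bounded amount along it. Reversing time and using $-u$ gives the same bound for decreases. So $V$ is confining.
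\end{proof}

\section{3D periodic elliptic systems need not have Gaussian lower tail}\label{sec:3D}

\begin{thm}\label{thm:3D}
There is $V\in\mathcal P_{3,3}$ such that no forward orbit of any field $Vu$ tends to infinity in $\R^3$. For this system, $\rho=0$.
\end{thm}

\subsection{Idea of proof}

Write $x=(y,z)\in\R^2\times\R$. We start from a system whose horizontal motion is confining. An orbit can then escape only along a nearly vertical line. We block all such lines with small plugs. A plug may deflect the orbits it fails to trap, and the deflection must be much smaller than the set it traps. Wilson cancels the deflection by a mirror image. This cannot be done directly for a linear family, since on the mirror plane all the fields would have to be vertical. We replace the plane by a layer which reverses the horizontal control and causes no net horizontal displacement.

\subsection{A linear family of plugs}

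\begin{lem}\label{lem:plug}
There are constants $\eta,\delta_0\in(0,1)$, $C>0$ and a smooth map $P:\R^3\to GL_3(\R)$, equal to the identity outside a compact subset of $(-1,1)^3$, with the following property. Let $\omega=(v,1)$ with $|v|\leqslant\delta_0$. If an orbit of $P\omega$ runs from $(y_-,-1)$ to $(y_+,1)$, then
\[
|y_+-y_-|\leqslant C|v|\qquad\text{and}\qquad|y_\pm|\geqslant\eta.
\]
\end{lem}

\begin{proof}
We work in $(-8,8)^3$ and rescale at the end.

\smallskip\noindent(i) \emph{A trap.} Take cylindrical coordinates $(r,\theta,z)$ about a vertical axis at distance $2$ from the origin. Let $\xi=(r-2)e_r+(z+4)e_3$. Let $\beta$ be a smooth function of $|\xi|$ with values in $[0,1]$, equal to $1$ for $|\xi|\leqslant1/2$ and supported in $\{|\xi|<1\}$. Put
\[
Z=(1-\beta)e_3+\beta(e_\theta-\xi).
\]
At each point, either $Z=e_3$ or $Z$ has a nonzero $e_\theta$ component. So the rotation $P_0(x)$ which takes $e_3$ to $Z/|Z|$ along the shortest arc is well defined and smooth. It is the identity outside a compact subset of the interior of
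\[
K_-=\{|y|\leqslant5,\ -5\leqslant z\leqslant-3\}.
\]

The field $Z$ points strictly into the solid torus $\{|\xi|\leqslant1/2\}$. The cylinder $\{r=2\}$ is invariant, and on it $\dot z>0$ below height $-4$. Hence the orbit from $(0,-8)$ enters the interior of the solid torus. By continuity, if $|v|$ and $|y_-|$ are small, the orbit of $P_0\omega$ from $(y_-,-8)$ enters this solid torus while still below height $-3$, and never leaves it.

\smallskip\noindent(ii) \emph{A mirror.} Identify $\R^2$ with $\mathbb C$. Choose a smooth $A:[-1,1]\to\mathbb C\setminus\{0\}$ with
\[
A=1\text{ near }-1,\qquad A=-1\text{ near }1,\qquad\int_{-1}^1A(z)\,dz=0.
\]
To do so, take $\operatorname{Re}A$ odd and vanishing only at $0$. Take $\operatorname{Im}A$ supported in $(-1,1)$, of integral zero, and nonzero at $0$. Write $A=e^\vartheta$ with $\vartheta(-1)=0$. Extend $\vartheta$ smoothly to $\R$, so that it is constant on $[1,6]$ and vanishes outside $[-1,7]$. Let $\zeta(y)$ be a cut-off equal to $1$ for $|y|\leqslant6$ and to $0$ for $|y|\geqslant7$. Define
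\[
P(y,z)=\operatorname{diag}\big(e^{\zeta(y)\vartheta(z)},1\big)\,P_0(y,-|z|),
\]
where the first entry acts by complex multiplication. This is smooth, since $P_0=\mathrm{id}$ near $z=0$.

\smallskip\noindent(iii) \emph{Crossing orbits.} Let $K_+$ be the reflection of $K_-$ in $\{z=0\}$. Outside $K_-\cup K_+$, the field $P\omega$ gives $\dot z=1$ and $|\dot y|\leqslant C|v|$. Consider an orbit from $(y_-,-8)$ to $(y_+,8)$. If it misses $K_-\cup K_+$, then $|y_+-y_-|\leqslant C|v|$.

Otherwise it stays in $\{|y|\leqslant5+C|v|\}$, where $\zeta=1$ if $\delta_0$ is small. It crosses each of the planes $z=\pm1$ and $z=\pm6$ exactly once. For $|z|\leqslant1$ we have $dy/dz=A(z)v$, so $y$ has the same value at heights $-1$ and $1$. For $1\leqslant z\leqslant6$ we have
\[
P(y,z)=\operatorname{diag}(-1,-1,1)\,P(y,-z).
\]
So if $(y(t),z(t))$ is the arc from height $-6$ to height $-1$, then $(y(-t),-z(-t))$ is also an orbit. By uniqueness, it is the arc from height $1$ to height $6$. Thus $y$ has the same value at heights $\pm6$, and again $|y_+-y_-|\leqslant C|v|$.

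Finally, (i) bounds $|y_-|$ from below. After decreasing $\delta_0$, we get a lower bound for $|y_+|$ as well.
\end{proof}

\subsection{The horizontal dynamics}

Let $g_u,a_u$ be given by \eqref{eq:ga} with $d=3$. Define matrices $O(y)$ by $O(y)u=(v(y),s(y))\in\R^2\times\R$, where
\[
v=\big(g_u(y_1),\ a_u(y_1)\cos y_2+u_3\sin y_2\big),\qquad s=-a_u(y_1)\sin y_2+u_3\cos y_2 .
\]
Then $\det O=1$, and $c_0\leqslant|O(y)u|\leqslant2$ for all unit $u$, with some $c_0>0$.

A \emph{$(b,T)$-chain} is a path $y:[0,\infty)\to\R^2$ which solves $\dot y=v(y)$ except for jumps of size at most $b$, made at times at least $T$ apart.

\begin{lem}\label{lem:base}
There are $K\geqslant1$, $r_0>0$ and numbers $\kappa(r)\in(0,r]$ for $0<r\leqslant r_0$, all independent of $u\in S^2$, with the following property. If $T\geqslant1$, $b<r$ and $b\leqslant\kappa(r)T$, then every $(b,T)$-chain eventually stays in a disc of radius $Kr$ on which $|v|\leqslant Kr$.
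\end{lem}

\begin{proof}
Write $\kappa=\kappa(r)$. Call a closed interval $J$ of length $r$ a \emph{negative barrier} for the coordinate $y_i$ if, from some time on, $\dot y_i\leqslant-\kappa$ whenever $y_i\in J$. After that time, $y_i$ cannot pass from below $J$ to above $J$. Indeed, it can enter $J$ from below only by a jump, which ends less than $b$ above $\min J$. It then falls below $J$ in time less than $b/\kappa\leqslant T$, before the next jump. Positive barriers are defined symmetrically. If every period contains barriers of both signs, then $y_i$ is bounded, and the interval $(\liminf y_i,\limsup y_i)$ contains no barrier.

The polynomial $g_u$ has mean zero and at most four zeros per period. Let $r_0$ be small. An interval of length $9r$ contains five disjoint closed intervals of length $r$, and $g_u$ has no zero on one of them. By compactness in $u$ and in the position of the interval, we can choose $\kappa$ so that every closed interval of length $9r$ contains a barrier for $y_1$, and so that both signs occur. Hence $y_1$ eventually stays in an interval of length $10r$. The mean value theorem, on a late unit interval of time without jumps, gives a point of this interval where $|g_u|\leqslant10r$. So $|g_u|\leqslant Cr$ on all of it.

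Since $g_u^2+a_u^2+u_3^2\geqslant c_0^2$, we eventually have
\[
\dot y_2=a_*\sin(y_2-\varphi)+O(r)
\]
with constants $a_*\geqslant c_0/2$ and $\varphi$. Every interval of length $r$ at distance at least $Cr$ from $\varphi+\pi\Z$ is then a barrier for $y_2$, and both signs occur. So $y_2$ eventually stays in an interval of length $C'r$. As before, the mean value theorem bounds the second component of $v$ by $C''r$. Since $v$ is uniformly Lipschitz, the two bounds extend to a disc of radius $O(r)$ containing the limiting rectangle. The statement follows on enlarging $K$, provided that ``radius $Kr$'' is read as ``radius at most $Kr$'', which is how we use it.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:3D}}

We choose a small $r$, then $\eps>0$ with $6\eps<\kappa(r)$, and then a large $L$. The constants $C,C_1$ below depend on none of these, nor on $u$.

Let $(c_k)_{k\in\Z}$ be a periodic sequence in $\R^2$ such that each point of the plane is within $\eta\eps/4$ of one of the sets $\mathcal C_k=c_k+2\pi\Z^2$. For $k\in\Z$ and $c\in\mathcal C_k$, put $q=(c,kL)$. Call $q+[-2\eps,2\eps]^3$ a \emph{box} and $q+[-\eps,\eps]^3$ its \emph{core}. Let $\theta:\R^3\to[0,1]$ be smooth, supported in $(-2,2)^3$ and equal to $1$ on $[-3/2,3/2]^3$. Set $V(y,z)=O(y)$ outside the boxes. In the box centred at $q$, set
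\[
V(x)=P\Big(\frac{x-q}\eps\Big)\,O\Big(y+\theta\Big(\frac{x-q}\eps\Big)(c-y)\Big).
\]
This system is smooth, invertible and periodic. Suppose that an orbit $x(t)=(y(t),z(t))$ of some $Vu$, $|u|=1$, tends to infinity.

\smallskip\noindent(i) \emph{The orbit becomes nearly vertical.}
Call a maximal interval of time spent outside the boxes a \emph{flight} if its length is at least $1$. Distinct boxes are more than $2$ apart, so passing from one to another requires a flight. Between consecutive flights the orbit therefore meets only one box. The total duration of the flights is infinite, since otherwise the orbit would stay near one box.

Concatenating the restrictions of $y$ to the flights gives a $(6\eps,1)$-chain. By Lemma \ref{lem:base}, this chain eventually stays in a disc of radius at most $Kr$ on which $|v|\leqslant Kr$. The boxes visited at late times lie horizontally within $6\eps<r$ of this disc. An excursion of duration less than $1$ from such a box starts with $|v|\leqslant Cr$, so by Gronwall's lemma it moves $y$ by at most $Cr$.

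Hence there is a disc of radius $Cr$, on which $|v|\leqslant C'r$, that contains the $3\eps$-neighbourhood of $y(t)$ for all large $t$. For small $r$, the function $s$ has constant sign on this disc and $|s|\geqslant c_0/2$. So at late times, outside the interiors of the cores, $\dot z$ has a fixed sign and $|\dot y|\leqslant Cr|\dot z|$. As $y$ is bounded, $|z|\to\infty$. The orbit therefore crosses the slabs $\{|z-kL|\leqslant2\eps\}$ one after another, each exactly once.

\smallskip\noindent(ii) \emph{Crossing one slab.}
Within a late slab, an arc that avoids the cores moves $y$ by at most $Cr\eps$. So the orbit meets at most one core there. Suppose it meets the core centred at $q=(c,kL)$. For small $r$ it then stays in the region $\theta=1$ while $|z-kL|\leqslant\eps$. After rescaling, and reversing time if $s<0$, this part is a crossing orbit of $P\omega$, where
\[
\omega=(v(c)/s(c),1),\qquad|v(c)/s(c)|\leqslant Cr\leqslant\delta_0 .
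\]
Lemma \ref{lem:plug} applies to it. Whether or not a core is met, we conclude that:
\begin{enumerate}
\item[(a)] the values of $y$ on entering and on leaving the slab differ by at most $C_1r\eps$;
\item[(b)] on entering the slab, $\operatorname{dist}(y,\mathcal C_k)\geqslant(\eta-C_1r)\eps$.
\end{enumerate}
We take $r$ so small that $C_1r<\eta/(4K)$.

\smallskip\noindent(iii) \emph{The contradiction.}
Delete the times spent in the slabs. By (a), the late part of $y$ becomes a $(C_1r\eps,T)$-chain with $T=(L-1)/2$. Put $r'=\eta\eps/(4K)$, so that $C_1r\eps<r'\leqslant r_0$. Take $L$ so large that $\kappa(r')T\geqslant r'$. By Lemma \ref{lem:base}, the chain eventually stays in a disc of radius at most $\eta\eps/4$. The centre of this disc is within $\eta\eps/4$ of $\mathcal C_k$ for all $k$ in some residue class. The orbit enters the corresponding slabs within $\eta\eps/2$ of $\mathcal C_k$, contrary to (b). So no forward orbit tends to infinity.

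\smallskip\noindent(iv) \emph{The speed vanishes.}
This is a standard argument on rotation sets (cf.\ \cite{MZ}). Consider the flow $(x,u)\mapsto(\phi_t^u(x),u)$ on $\mathbb T^3\times S^2$. Take orbit segments of duration $n$ whose lifts have displacement at least $\rho n-1$. A limit point of their occupation measures is an invariant probability measure $m$ with $|\int V(x)u\,dm|\geqslant\rho$. If $\rho>0$, Birkhoff's theorem gives $(x,u)$ for which $\phi^u_t(x)/t$ has a nonzero limit. We have just excluded this, so $\rho=0$.\qed

\subsection{The failure is never robust in dimension three}

The next lemma shows that Theorem \ref{thm:conf} is false for $d=N=3$. Its first half is Conley's passage from pseudo-orbits to trapping regions \cite{Con}.

\begin{lem}\label{lem:noconf}
Let $W\in C_b^\infty$ be a nonvanishing vector field on $\R^3$, and let $\eps>0$. Then $W$ has $\eps$-orbits of arbitrarily large diameter.
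\end{lem}

\begin{proof}
Suppose all diameters are at most $D$. Let $\Theta$ be a figure eight made of two tangent horizontal circles, of equal radius greater than $D':=D+2\|W\|_\infty$. Let $\mathcal R$ be the set of points reached by $\eps$-orbits starting on $\Theta$, and let $\phi_t$ be the flow of $W$.

For $t>0$ we have $\phi_t(\overline{\mathcal R})\subset\operatorname{int}\mathcal R$. Indeed, for $x\in\mathcal R$ and $|\xi|$ small in terms of $t$, the path $\phi_s(x)+s\xi/t$, $s\in[0,t]$, is an $\eps$-orbit. Choose a smooth $\beta:\R^3\to[0,1]$, supported in $\operatorname{int}\mathcal R$ and equal to $1$ on $\phi_1(\overline{\mathcal R})$. Put
\[
f=\int_0^2\beta\circ\phi_t\,dt,\qquad\text{so that}\qquad Wf=\beta\circ\phi_2-\beta.
\]
If $x\in\mathcal R$, then $\beta(\phi_t(x))=1$ for all $t\geqslant1$. Hence $f\geqslant1$ on $\mathcal R$, and $\beta(x)>0$ implies $f(x)>1$. Likewise, $\beta(\phi_2(x))<1$ forces $\beta(\phi_t(x))=0$ on $[0,1]$, and so $f(x)<1$. Therefore $Wf=1$ on $\{f=1\}$. It follows that $\{f\geqslant1\}$ is a compact smooth domain into which $W$ points. It contains $\Theta$ and lies within $D'$ of $\Theta$.

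Take its component containing $\Theta$, and fill in the bounded components of the complement. We obtain a compact connected domain $E$ with connected complement, and $W$ points into $E$. By Alexander duality, its second Betti number is zero. The vertical lines through the centres of the two circles miss $E$. The winding numbers about these lines show that the first Betti number of $E$ is at least $2$. So $\chi(E)\leqslant-1$. By the Poincar\'e--Hopf theorem $W$ has a zero in $E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (iii) was proved in Section \ref{sec:conf}. In part (i), $\rho\geqslant\inf|V|>0$ when $N=1$. When $N=2$, \cite[Theorem D]{BGW} and Theorem \ref{thm:tails}(i) force $\rho>0$.

The first assertion of (ii) follows from Theorems \ref{thm:3D} and A. For the second, let $V\in\mathcal P_{3,3}$ and let $\eps$ be small. By Lemma \ref{lem:noconf}, $V_1$ has $\eps$-orbits containing any prescribed number of points at mutual distance at least $\|V_1\|_\infty+2$. If this number is large, two of the points differ by a vector within $\eps$ of some $k\in\Z^3\setminus\{0\}$. They are at least one unit of time apart.

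Subtracting a linear function from the arc between them gives a closed $C\eps$-orbit on $\mathbb T^3$ in the homology class $k$. Here $C$ depends only on $V$. Mollify it. The resulting curve $\gamma$ is an immersion, because $V_1$ does not vanish. As the dimension is three, a further $C^1$-small perturbation makes it an embedding, still with $|\dot\gamma-V_1(\gamma)|\leqslant C\eps$. Extend $\dot\gamma-V_1(\gamma)$ to a smooth field on $\mathbb T^3$ of norm at most $C\eps$, and add this field to $V_1$. The new system is elliptic and has $\gamma$ as a closed orbit. Since $k\neq0$, its speed is positive.
\end{proof}

\section{Genericity of the $(2H+1)$-Weibull tail in the rough regime}\label{sec:rough}

For a word $I=(i_1,\dots,i_k)$ in the letters $1,\dots,d$, let $V_I=[V_{i_1},[\dots,[V_{i_{k-1}},V_{i_k}]\dots]]$, and let $V_I^1$ be its first component. Say that $V$ is \emph{good on} $E\subseteq\R^N$ if
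\[
\inf_{x\in E}\ \max_{2\leqslant|I|\leqslant r}|V_I^1(x)|>0\qquad\text{for some }r.
\]
Being good on $\R^N$ is Condition (NC) of \cite{BGW} for the function $F(x)=x^1$. By \cite[Theorem 3.1]{BGW}, it implies $p(x_0,R)\geqslant e^{-CR^{2H+1}}$ for large $R$, whenever $H\in(1/4,1/2)$ and $V_0\in C_b^\infty$. In view of \eqref{eq:CLL}, Theorem C reduces to the following statement. It is akin to Lobry's theorem on generic pairs of vector fields \cite{Lob}, but here the lower bound has to be uniform on a noncompact space.

\begin{thm}
If $d\geqslant2$, the systems that are good on $\R^N$ form an open dense subset of $C_b^\infty(\R^N;\R^{N\times d})$.
\end{thm}

\begin{proof}
Brackets of length at most $r$ depend continuously on $V$ in the $C_b^{r-1}$ norm. So being good on a given set is an open condition. We prove density in three steps.

\smallskip\noindent(i) \emph{Systems with $\inf|V|>0$ are dense.}
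Divide the closed unit cubes with integer vertices into $2^N$ classes, according to the parity of their coordinates. For a cube $Q$, let $\beta_Q$ be the translate of a fixed bump function which equals $1$ on $Q$ and is supported within $1/3$ of $Q$.

Since $V$ is Lipschitz, the $\eta$-neighbourhood of $V(Q)$ in $\R^{Nd}$ has volume at most $C\eta^{Nd-N}$ for $\eta\leqslant1$, uniformly in $Q$. Note that $Nd>N$. Given $\eps>0$, we can therefore find $\eta>0$ and matrices $c_Q$ with $|c_Q|\leqslant\eps$ and $|V-c_Q|\geqslant\eta$ on $Q$. Subtract $\sum_Q\beta_Qc_Q$ from $V$, where the sum runs over one class. This perturbation tends to zero in $C_b^\infty$ with $\eps$, and it makes $|V|\geqslant\eta$ on that class. Treat the classes in turn, each time with a perturbation small enough to keep the earlier lower bounds positive.

\smallskip\noindent(ii) \emph{If the $j$th row of $V$ is bounded away from zero on $E$, then $V$ is a limit of systems that are good on $E$.}
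Fix $m\geqslant2$ and put $\psi(t)=(\cos t,\sin t,0,\dots,0)\in\R^d$. Define
\[
\tilde V(x)u=V(x)u+\lambda^{-m}\big(\psi(\lambda x^j)\cdot u\big)e_1 .
\]
Then $\tilde V\to V$ in $C_b^{m-1}$ as $\lambda\to\infty$. Since $m$ is arbitrary, it suffices to show that $\tilde V$ is good on $E$ for large $\lambda$.

Fix $x\in E$, and let $\zeta\in\R^d$ be the $j$th row of $V(x)$. Put $a=\zeta/|\zeta|$, and choose a unit vector $b\perp\zeta$ in the span of the first two coordinate vectors. Let $W=\tilde Va$, $W'=\tilde Vb$ and $r\in\{m+1,m+2\}$.

The bracket $(\operatorname{ad}W)^rW'$ is a sum of products of $r+1$ factors, which carry $r$ derivatives in total. A factor with $k$ derivatives is $O(\max(1,\lambda^{k-m}))$, and at most one factor has $k>m$. So a product is $O(\lambda^{r-m-1})$ unless all the derivatives fall on one factor. By induction on $r$, the terms of the latter kind add up to
\[
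D^rW'(W,\dots,W)-D^rW(W',W,\dots,W).
\]
At $x$, the $j$th components of $W$ and $W'$ are $|\zeta|+O(\lambda^{-1})$ and $O(\lambda^{-1})$. Hence, uniformly in $x\in E$,
\[
e_1\cdot\big((\operatorname{ad}W)^rW'\big)(x)=\lambda^{r-m}\Big(|\zeta|^r\,\psi^{(r)}(\lambda x^j)\cdot b+O(\lambda^{-1})\Big).
\]
Now $(\psi^{(m+1)}\cdot b)^2+(\psi^{(m+2)}\cdot b)^2=1$. So for large $\lambda$, independent of $x$, the left side has modulus at least $1$ for one of the two values of $r$. It is a linear combination of the numbers $\tilde V_I^1(x)$, $|I|=r+1$, with coefficients in $[-1,1]$. One of these numbers therefore has modulus at least $d^{-m-3}$.

\smallskip\noindent(iii) By (i) we may assume $\inf|V|>0$. Then $\R^N$ is a union of sets $E_1,\dots,E_N$ such that the $j$th row of $V$ is bounded away from zero on $E_j$. Apply (ii) for $j=1,\dots,N$ in turn. By openness, each perturbation can be taken small enough to preserve the lower bounds on the rows and goodness on the earlier sets. The final system is good on $\R^N$, and it is as close to $V$ as we wish.
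\end{proof}

\end{document}
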